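\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\Q{{\mathbf Q}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\SV{{\mathcal S}}
\def\M{{\mathbf M}}
\def\eps{\varepsilon}

\begin{document}
\title[Uniform convergence of the Biggins martingales]
{Uniform convergence of the Biggins martingales under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Let $W_n(\theta)$ be the additive martingales of a branching random walk in $\R^d$, with $\theta$ ranging over an open set on which they are uniformly integrable. Biggins proved in 1992 that they converge locally uniformly in $\theta$ if $W_1(\theta)$ has a moment of some order larger than one. We find the exact moment condition. Almost sure locally uniform convergence holds, and the limit is continuous, if and only if $W_1(\theta)\in L(\log L)^{d/2}$ for every $\theta$. Hence the Kesten--Stigum condition is enough when $d\le2$, and is not enough when $d\ge3$. The exact exponent is $(d+k)/2$ for convergence in $C^k$, it is $d$ for the uniform local limit theorem, and it is $1+d/2$ for uniform convergence in mean. Neither regularity of tails nor independence between siblings is assumed.

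\bigskip
\noindent{\bf Keywords}\hspace{2mm}
branching random walk, additive martingale, uniform convergence, $L\log L$ condition, local limit theorem, spine

\medskip
\noindent{\bf 2020 MR Subject Classification}
primary 60J80; secondary 60F15; 60G17; 60G42

\section{Introduction and Main Results}

The normalized population size of a supercritical Galton--Watson process is a martingale. By the Kesten--Stigum theorem, its limit is non-degenerate exactly when the offspring law belongs to $L\log L$. A branching random walk in $\R^d$ carries a whole family of such martingales. If $S_u$ is the position of a particle $u$ and $|u|$ is its generation, they are
\[
W_n(\theta):=\sum_{|u|=n}e^{\theta\cdot S_u-n\Phi(\theta)},\qquad
\mbox{where }\ \Phi(\theta):=\log\E\sum_{|u|=1}e^{\theta\cdot S_u}.
\]
The limit of $W_n(\theta)$ governs the number of particles near $n\nabla\Phi(\theta)$. For one fixed $\theta$, the $L\log L$ criterion remains valid (Proposition \ref{p:KS} below). To describe the whole population one needs convergence for all $\theta$ at once. The standard tool for this is the following consequence of Biggins \cite[Theorem 2]{B92}.

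\medskip
\noindent{\bf Theorem A.} {\it Let $\Theta\subset\R^d$ be an open set on which $\Phi$ is finite and $\theta\cdot\nabla\Phi(\theta)<\Phi(\theta)$. Suppose that for some $\gamma>1$ we have $\E[W_1(\theta)^\gamma]<\infty$ for all $\theta\in\Theta$. Then $W_n$ converges uniformly on compact subsets of $\Theta$, almost surely and in mean, and the limit is analytic.}
\medskip

This leaves a gap between the pointwise and the uniform theory. Is $L\log L$ enough for uniform convergence, and if not, what is the right condition? We answer this question in every dimension.

Uniform convergence was first obtained by Joffe, Le Cam and Neveu \cite{JLN} for a binary model. Uchiyama \cite{U} studied a continuous time model, and Biggins \cite{B91} treated the case $d=1$ before proving Theorem A. In \cite{B92}, Biggins also deduced a local limit theorem which is uniform in $\theta$, again under a moment of order $\gamma>1$. Such results are basic in the study of multifractal spectra \cite{AB,Ba}, fragmentations \cite{BR} and profiles of random trees \cite{CKMR,GK}. Local limit theorems for one fixed $\theta$, under logarithmic moment conditions stronger than $L\log L$, were given in \cite{KA,B79,G}. More recent work concerns $L^p$ convergence at a fixed complex parameter \cite{ILL} and the boundary of the domain of convergence \cite{KM,CP}. To our knowledge, no necessary and sufficient condition was known for uniform convergence, for continuity of the limit, or for the uniform local limit theorem.

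Our method comes from Liu, Ren and Song \cite{LRS}, who extended the results of Asmussen \cite{A} on the rate of convergence of a single martingale to superprocesses. They write the martingale as a compensated sum of jumps, and cut the jumps at a level depending on time. Small jumps are estimated in $L^2$, and large jumps are studied apart from their compensator. For a converse, they produce infinitely many large jumps by the conditional Borel--Cantelli lemma. We apply this scheme to jumps which are functions of $\theta$. A large family born at time $n$ adds to $W_n$ a bump of width $n^{-1/2}$. There are about $n^{d/2}$ places for such a bump, and this is how the dimension enters.

Here is the precise model. The process starts from one particle at the origin. Each particle independently has a finite or countable set of children, whose displacements form a copy of a fixed point process on $\R^d$. The number of children and their displacements may depend on each other in any way. The probability space is complete, $\F_n$ is the $\sigma$-field of the first $n$ generations, and $\SV$ is the event of survival.

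\begin{assumption}\label{a1}
$\Theta\subset\R^d$ is a non-empty open set on which $\Phi$ is finite and $\mu(\theta):=\Phi(\theta)-\theta\cdot\nabla\Phi(\theta)>0$.
\end{assumption}

\begin{assumption}\label{a2}
The measure $\E\sum_{|u|=1}\delta_{S_u}$ is not carried by an affine hyperplane.
\end{assumption}

Assumption \ref{a2} only says that $d$ is the true dimension. Put $W(\theta):=\liminf_nW_n(\theta)$. For $p>0$ let
\[
\Lambda_p(\theta):=\E\big[W_1(\theta)(\log^+W_1(\theta))^p\big],
\]
and say that $(\M_p)$ holds if $\Lambda_p(\theta)<\infty$ for every $\theta\in\Theta$.

\begin{prop}[\cite{B77,L}]\label{p:KS}
Suppose that Assumption \ref{a1} holds and $\theta\in\Theta$. If $\Lambda_1(\theta)<\infty$, then $W_n(\theta)\to W(\theta)$ in $L^1$, and $\{W(\theta)>0\}=\SV$ a.s. Otherwise $W(\theta)=0$ a.s.
\end{prop}

{\it From now on, Assumptions \ref{a1}--\ref{a2} and $(\M_1)$ are in force.} In particular $\P(\SV)>0$. A {\it cube} is always closed, has non-empty interior, and has sides parallel to the axes.

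\begin{thm}\label{t:unif}
The following are equivalent.
\begin{itemize}
\item[(i)] $(\M_{d/2})$ holds.
\item[(ii)] Almost surely, $W_n\to W$ uniformly on compact subsets of $\Theta$.
\item[(iii)] Almost surely, $\sup_nW_n(\theta)<\infty$ for all $\theta\in\Theta$.
\item[(iv)] $(W(\theta))_{\theta\in\Theta}$ has a continuous modification.
\end{itemize}
In this case, a.s.\ on $\SV$, we have $W(\theta)>0$ for all $\theta\in\Theta$.

If $\Lambda_{d/2}(\theta_0)=\infty$ for some $\theta_0\in\Theta$, then every neighborhood of $\theta_0$ contains a cube $K_0$ with the following properties. Almost surely on $\SV$, the set $\{\theta\in K_0:\sup_nW_n(\theta)=\infty\}$ is a dense $G_\delta$ in $K_0$. Every modification of $W$ is, a.s.\ on $\SV$, unbounded on each cube in $K_0$.
\end{thm}

Each derivative costs half a power of the logarithm.

\begin{thm}\label{t:Ck}
Let $k\ge1$ be an integer.
\begin{itemize}
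\item[(1)] If $(\M_{(d+k)/2})$ holds, then almost surely $W\in C^k(\Theta)$ and $W_n\to W$ in $C^k(K)$ for every cube $K\subset\Theta$.
\item[(2)] If $\Lambda_{(d+k)/2}(\theta_0)=\infty$ for some $\theta_0\in\Theta$, then every neighborhood of $\theta_0$ contains a cube $K_0$ such that $\sup_n\|W_n\|_{C^k(K_0)}=\infty$ a.s.\ on $\SV$.
\end{itemize}
\end{thm}

We turn to the local limit theorem. For a continuous function $g$ with compact support, put
\[
Z_n(\theta,x):=\sum_{|u|=n}e^{\theta\cdot S_u-n\Phi(\theta)}g(S_u-x),\qquad x\in\R^d.
\]

\begin{thm}\label{t:llt}
\begin{itemize}
\item[(1)] If $(\M_d)$ holds, then for every such $g$ and every compact $K\subset\Theta$,
\begin{equation}\label{e:llt}
\lim_{n\to\infty}\ \sup_{\theta\in K}\sup_{x\in\R^d}n^{d/2}\big|Z_n(\theta,x)-W(\theta)\,\E Z_n(\theta,x)\big|=0\quad\mbox{a.s.}
\end{equation}
\item[(2)] Suppose that $\Lambda_d(\theta_0)=\infty$, that $K\subset\Theta$ is a compact neighborhood of $\theta_0$, and that $g\ge0$, $g\not\equiv0$. Then, a.s.\ on $\SV$, the sequence $n^{d/2}\sup_{\theta\in K}\sup_xZ_n(\theta,x)$ is unbounded and the convergence in \eqref{e:llt} fails.
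\end{itemize}
\end{thm}

Theorem A also asserts convergence in mean. This needs a strictly stronger condition than almost sure convergence.

\begin{thm}\label{t:mean}
The following are equivalent.
\begin{itemize}
\item[(i)] $(\M_{1+d/2})$ holds.
\item[(ii)] $\E\sup_K|W_n-W|\to0$ for every compact $K\subset\Theta$.
\item[(iii)] $\E\sup_KW<\infty$ for every compact $K\subset\Theta$.
\end{itemize}
\end{thm}

Here (i)$\Rightarrow$(ii) is the easy part. It is close to the arguments of \cite{B91,B92}, and we claim no novelty for it when $d=1$. The converse shows that a method which bounds the expected supremum, as the proof of Theorem A does, cannot give Theorem \ref{t:unif}.

Two special cases may be helpful. Suppose first that the displacements are i.i.d.\ and independent of the number $N$ of children. Conditioning on $N$ shows that, for $p\ge1$, $(\M_p)$ is equivalent to $\E[N(\log^+N)^p]<\infty$. Take standard Gaussian displacements in $\R^3$, and let $\P(N>t)$ be of order $t^{-1}(\log t)^{-5/2}$. Then every martingale $W_n(\theta)$, $\theta\in\Theta$, is uniformly integrable. Nevertheless, on survival, $W_n(\theta)$ is unbounded for a dense set of $\theta$, and $W$ is nowhere locally bounded.

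Suppose next that the displacements lie in $\Z^d$, and that the differences of their possible values generate $\Z^d$. Let $N_n(x)$ be the number of particles of generation $n$ at $x$. Take $g(0)=1$ and $g=0$ on $\Z^d\setminus\{0\}$. By the classical local limit theorem, $\E Z_n(\theta,x)$ is of order $n^{-d/2}$ when $x=n\nabla\Phi(\theta)\in\Z^d$. So \eqref{e:llt} gives
\[
\frac{N_n(x)}{\E N_n(x)}-W(\theta)\longrightarrow0\quad\mbox{uniformly over }\theta\in K\mbox{ with }x=n\nabla\Phi(\theta)\in\Z^d .
\]
When $d=1$, both this conclusion and the continuous differentiability of $W$ hold under the $L\log L$ condition alone.

Section 2 sets up the decomposition into jumps and recalls the random walk along the spine. The four theorems are proved in Section 3. The main work is in Lemma \ref{l:large} for sufficiency and in Lemma \ref{l:many} for necessity. The Appendix contains an estimate for ordinary random walks.

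We write $|\cdot|$ for the maximum norm on $\R^d$ and $e_1,\dots,e_d$ for the standard basis. The notation $x\lesssim y$ stands for $x\le Cy$ with a deterministic constant $C$. This constant may depend on the model, on $g$, and on the cubes and exponents that have been fixed.

\section{Branching Random Walks}

\subsection{Decomposition into Small and Large Jumps}\label{s:dec}
Fix cubes $K,K'\subset\Theta$ with $K$ in the interior of $K'$, and an integer $k\ge0$. Write $\|f\|_Q:=\sup_Q|f|$, and let $\|f\|_{(r)}$ be the norm of $C^r(K)$. Put
\[
w_\theta(u):=e^{\theta\cdot S_u-|u|\Phi(\theta)},\qquad w^Q(u):=\sup_{\theta\in Q}w_\theta(u),\qquad w^*(u):=w^{K'}(u).
\]
Let $W^{(u)}_n$ and $W^{(u)}$ be the copies of $W_n$ and $W$ built from the descendants of $u$, with positions measured from $S_u$. Similarly, if $Y$ is a function of the first generation, then $Y_u$ is the same function of the children of $u$. Define
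\[
X:=\|W_1\|_{K'},\qquad \ell(y):=\E[X;X>e^y].
\]
Since $e^{\Phi}W_1$ is convex, $X$ is at most a constant times the sum of the values of $W_1$ at the vertices of $K'$. So $(\M_p)$ implies $\E[X(\log^+X)^p]<\infty$, and then, for every $c>0$,
\begin{equation}\label{e:ell}
\sum_nn^{p-1}\ell(cn)<\infty,\qquad\sum_j2^{jp}\ell(c2^j)<\infty,\qquad n^p\ell(cn)\to0 .
\end{equation}

Choose $h\in(0,1]$ smaller than the distance from $K$ to the complement of $K'$. For $\theta\in K$ and $|u|=n\ge1$, set
\[
\zeta_\theta(u):=\frac{|S_u-n\nabla\Phi(\theta)|}{\sqrt n},\qquad
\widetilde w_\theta(u):=\sum_{i=1}^d\sum_{\pm}w_{\theta\pm he_i/\sqrt n}(u).
\]
Taylor's formula for $\Phi$ gives $e^{h\zeta_\theta(u)}w_\theta(u)\lesssim\widetilde w_\theta(u)$. The first derivatives of $\log w_\theta(u)$ in $\theta$ are bounded by $\sqrt n\,\zeta_\theta(u)$, and the higher ones are $O(n)$. Hence, for every multi-index $\alpha$,
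\begin{equation}\label{e:der}
|\partial^\alpha w_\theta(u)|\lesssim n^{|\alpha|/2}e^{-h\zeta_\theta(u)/2}\,\widetilde w_\theta(u),
\qquad\sum_{|u|=n}\widetilde w_\theta(u)\le2d\|W_n\|_{K'} .
\end{equation}
In particular $\|W_1\|_{(r)}\lesssim X$ for every $r$. So the contribution
\[
\Xi_u(\theta):=w_\theta(u)W_1^{(u)}(\theta)
\]
of the children of $u$ to $W_{n+1}(\theta)$ satisfies
\begin{equation}\label{e:Xi}
\|\Xi_u\|_{(r)}\lesssim n^{r/2}w^*(u)X_u .
\end{equation}

Let $a:=k+2d+4$. The jump at $u$ is called {\it large} if $w^*(u)X_u>|u|^{-a}$, and {\it small} otherwise. Let $\chi_u$ be the indicator that it is large. For $n\ge1$,
\begin{equation}\label{e:dec}
W_{n+1}-W_n=H_n+L_n-\widehat L_n,
\end{equation}
where
\begin{gather*}
H_n:=\sum_{|u|=n}\Big((1-\chi_u)\Xi_u-\E[(1-\chi_u)\Xi_u|\F_n]\Big),\\
L_n:=\sum_{|u|=n}\chi_u\Xi_u,\qquad\widehat L_n:=\E[L_n|\F_n].
\end{gather*}
These conditional expectations are computed by integrating out the offspring of generation $n$, so they are defined for all $\theta$ at once. By \eqref{e:Xi} and Lemma \ref{l:env} below, all the sums converge absolutely in every $C^r(K)$.

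\subsection{The Random Walk along the Spine}
Under $\Q_\theta$, let $(\xi_n)$ be a random walk from $0$ with step distribution $\E\sum_{|u|=1}w_\theta(u)\delta_{S_u}$. We also write $\Q_\theta$ for the expectation. The step has mean $\nabla\Phi(\theta)$ and covariance $\nabla^2\Phi(\theta)$. By Assumption \ref{a2}, this matrix is positive definite, uniformly on compact subsets of $\Theta$. If $u_i$ is the ancestor of $u$ in generation $i$, the many-to-one formula (see \cite{L}) reads
\begin{equation}\label{e:mto}
\E\sum_{|u|=n}w_\theta(u)f(S_{u_1},\dots,S_{u_n})=\Q_\theta f(\xi_1,\dots,\xi_n),\qquad f\ge0.
\end{equation}
The random walk $U_n:=n\Phi(\theta)-\theta\cdot\xi_n$ corresponds to $-\log w_\theta(u)$ and has drift $\mu(\theta)$. The derivative of $\Phi((1+s)\theta)-(1+s)\Phi(\theta)$ at $s=0$ is $-\mu(\theta)$. So we can fix $s\in(0,1]$ and $\kappa>0$ such that
\begin{equation}\label{e:kappa}
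\E\sum_{|u|=n}w_\theta(u)^{1+s}=\Q_\theta e^{-sU_n}\le e^{-8\kappa n},\qquad\theta\in K'.
\end{equation}
By the strong Markov property, the expected number of visits of $U$ to any interval of length one is at most $\sum_n\Q_\theta(U_n\le1)\lesssim1$. Since $X_u$ is independent of $\F_{|u|}$, we may fix its value and apply this bound through \eqref{e:mto}. This gives
\begin{equation}\label{e:green}
\E\Big[\sum_{|u|\ge n}w_\theta(u)X_u1_{\{t/e<w_\theta(u)X_u\le t,\ X_u>e^y\}}\Big|\F_n\Big]\lesssim\ell(y)W_n(\theta),
\end{equation}
uniformly in $\theta\in K'$, $n\ge0$, $t>0$ and $y\in\R$.

\section{Proofs of Main Results}

We often use the conditional Borel--Cantelli lemma \cite[Theorem 5.3.2]{Du}: if $E_n\in\F_{n+1}$, then $\{E_n\mbox{ i.o.}\}=\{\sum_n\P(E_n|\F_n)=\infty\}$ a.s.

\subsection{Some Lemmas}
For $j\ge0$ let $\B_j:=\{u:2^j\le|u|<2^{j+1}\}$. Given a cube $Q\subset K'$, cut it into $\lceil2^{j/2}\rceil^d$ equal cells, and let $\D_j$ be the set of their vertices. Then $\#\D_j\lesssim2^{jd/2}$. For $\theta\in Q$, let $\D_j(\theta)$ consist of the vertices of those cells which come within distance $2^{-j/2}$ of $\theta$. These points are bounded in number and lie within $O(2^{-j/2})$ of $\theta$. Finally, put
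\[
\overline w_\theta(u):=\sup\{w_{\theta'}(u):\theta'\in Q,\ |\theta'-\theta|\le|u|^{-1/2}\}.
\]

\begin{lemma}\label{l:env}
For $u\in\B_j$ and $\theta\in Q$,
\begin{equation}\label{e:grid}
\overline w_\theta(u)\lesssim\max_{\theta'\in\D_j(\theta)}w_{\theta'}(u).
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{e:env}
\E\sum_{|u|=n}w^*(u)\lesssim n^{d/2},\qquad
\E\sum_{|u|=n}(1+w^*(u))1_{\{w^*(u)>e^{-2\kappa n}\}}\lesssim e^{-\kappa n}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a cell with center $\theta_1$. For a suitable constant $C$, the function $\log w_\theta(u)+C2^j(\theta-\theta_1)\cdot(\theta-\theta_1)$ is convex on the cell, so it is largest at a vertex. The added term is bounded on the cell, and \eqref{e:grid} follows. Taking $Q=K'$ gives the first bound in \eqref{e:env}. Together with \eqref{e:kappa}, it also gives $\E\sum_{|u|=n}w^*(u)^{1+s}\lesssim n^{d/2}e^{-8\kappa n}$. The second bound follows, because $1+w\le2e^{4\kappa n}w^{1+s}$ when $w>e^{-2\kappa n}$.
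\end{proof}

By the Borel--Cantelli lemma, there is an a.s.\ finite $n_0$ such that
\begin{equation}\label{e:n0}
w^*(u)\le e^{-2\kappa n}\quad\mbox{and}\quad n^a\le e^{\kappa n}\qquad\mbox{whenever }|u|=n\ge n_0 .
\end{equation}
For such $u$, a large jump requires $X_u>e^{\kappa|u|}$.

\begin{lemma}\label{l:small}
We have $\sum_n\E\|H_n\|_{(k)}<\infty$. There is a summable sequence $(\epsilon_n)$ such that
\[
\sup_{\theta\in K}\E L_n(\theta)\le\ell(\kappa n)+\epsilon_n,\qquad
\E\|\widehat L_n\|_K\le\E\|L_n\|_K\lesssim n^{d/2}\ell(\kappa n)+\epsilon_n .
\]
The family $\{W(\theta):\theta\in K\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Given $\F_n$, the terms of $H_n$ are independent and centered. By the Sobolev inequality, \eqref{e:Xi} and \eqref{e:env},
\begin{align*}
\E\|H_n\|_{(k)}^2&\lesssim\sum_{|\alpha|\le k+d}\int_K\E|\partial^\alpha H_n(\theta)|^2d\theta\\
&\lesssim n^{k+d}\,\E\sum_{|u|=n}(1-\chi_u)(w^*(u)X_u)^2\lesssim n^{k+d-a+d/2}\le n^{-4}.
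\end{align*}
For $L_n$, the particles with $w^*(u)>e^{-2\kappa n}$ contribute a summable amount by \eqref{e:env}. For the other particles and large $n$, we have $\chi_u\le1_{\{X_u>e^{\kappa n}\}}$. Both bounds now follow from $\Xi_u(\theta)\le w_\theta(u)X_u$.

By \eqref{e:dec} and $(\M_1)$, we conclude that $\sup_{\theta\in K}\E|W(\theta)-W_n(\theta)|\to0$. As $\|W_n\|_K$ is integrable for each $n$, the last assertion follows.
\end{proof}

Taking expectations of the large jumps, as above, wastes one power of the logarithm. The next lemma avoids this loss. Its first part says that the jumps tend to zero. Its second part says that they cannot pile up at any one parameter. For $A\ge1$ let
\[
\tau_A:=\inf\{n\ge0:\|W_n\|_Q>A\}.
\]

\begin{lemma}\label{l:large}
Let $\beta\ge0$ and suppose that $(\M_{d/2+\beta})$ holds.
\begin{itemize}
\item[(1)] Almost surely, $\sup_{|u|=n}n^\beta w^*(u)X_u\to0$.
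\item[(2)] For every cube $Q\subset K'$ and all $N,A\ge1$,
\[
\sup_{\theta\in Q}\ \sum_{N\le|u|<\tau_A}|u|^\beta\,\overline w_\theta(u)X_u\chi_u\le R_N+R_{N,A},
\]
where $R_N$ is a.s.\ finite and does not depend on $A$, $\E R_{N,A}^2\lesssim A$, and both $R_N$ and $R_{N,A}$ tend to $0$ a.s.\ as $N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b_j:=2^{j\beta}$ and $\eta_j:=b_j\ell(\kappa2^j)$. By \eqref{e:ell},
\begin{equation}\label{e:eta}
\sum_j2^{jd/2}\eta_j<\infty,\qquad\mbox{and so}\quad\eta_j\lesssim2^{-jd/2}.
\end{equation}
We sort the jumps by size. For $m\in\Z$, $\theta\in K'$ and $u\in\B_j$, let
\[
\pi_{m,\theta}(u):=b_jw_\theta(u)X_u\,1_{\{e^{-m-1}<b_jw_\theta(u)X_u\le e^{-m},\ X_u>e^{\kappa2^j}\}}.
\]
By \eqref{e:green}, uniformly in all the indices,
\begin{equation}\label{e:pot}
\E\Big[\sum_{u\in\B_j,\,|u|\ge n}\pi_{m,\theta}(u)\Big|\F_n\Big]\lesssim\eta_jW_n(\theta).
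\end{equation}

(1) Let $\eps>0$. The number of $u\in\B_j$ with $b_jw_\theta(u)X_u>\eps$ and $X_u>e^{\kappa2^j}$ is at most
\[
\sum_{m:\,e^{-m}>\eps}e^{m+1}\sum_{u\in\B_j}\pi_{m,\theta}(u),
\]
which has mean $\lesssim\eta_j/\eps$. Sum over $\theta$ in the grid $\D_j$ of $K'$, and then over $j$. The result is finite by \eqref{e:eta}. By \eqref{e:n0}, the restriction $X_u>e^{\kappa2^j}$ is automatic for large $j$. Now \eqref{e:grid} gives (1).

(2) By (1), there is an a.s.\ finite $n_1\ge n_0$ such that $|u|^\beta w^*(u)X_u\le1$ for $|u|\ge n_1$. Suppose that $u\in\B_j$, $|u|\ge n_1$, $\chi_u=1$ and $\theta'\in\D_j$. Then $X_u>e^{\kappa2^j}$, and the number $b_jw_{\theta'}(u)X_u$ is at most $1$. If it is at most $|u|^{-a-d-2}$, then it is at most $|u|^{-d-2}w^*(u)X_u$, because the jump is large. Otherwise it equals $\pi_{m,\theta'}(u)$ for some $0\le m\le a_1(j+1)$, where $a_1:=a+d+2$.

In view of \eqref{e:grid}, the required inequality therefore holds with
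\[
R_N:=\sum_{N\le|u|<n_1}|u|^\beta w^*(u)X_u+C\sum_{|u|\ge N}|u|^{-d-2}w^*(u)X_u
\]
and $R_{N,A}:=C\sum_{m\ge0}T_m$, where
\[
T_m:=\sup_{\theta\in Q}\sum_{j\in J_m}\sum_{\theta'\in\D_j(\theta)}\Pi_{m,j}(\theta'),\qquad
\Pi_{m,j}(\theta'):=\sum_{u\in\B_j,\,|u|<\tau_A}\pi_{m,\theta'}(u),
\]
and $J_m:=\{j\ge0:2^{j+1}>N,\ a_1(j+1)\ge m\}$. The assertions about $R_N$ follow from \eqref{e:env}.

We claim that for all $\theta',\theta''\in Q$,
\begin{equation}\label{e:pair}
\E\big[\Pi_{m,i}(\theta'')\Pi_{m,j}(\theta')\big]\lesssim A\eta_i\eta_j+e^{-m}\eta_j1_{\{i=j\}}.
\end{equation}
By \eqref{e:pot}, $\E\Pi_{m,j}(\theta')\lesssim\eta_j$. The part of $\Pi_{m,j}(\theta')$ coming from generations $n,n+1,\dots$ vanishes on $\{\tau_A\le n\}$. So, again by \eqref{e:pot}, its conditional mean given $\F_n$ is $\lesssim A\eta_j$. Expand the product in \eqref{e:pair} as a sum over pairs $(u,v)$. If $|u|<|v|$, condition on $\F_{|u|+1}$ and sum over $v$ first, and argue symmetrically if $|v|<|u|$. If $|u|=|v|$ and $u\ne v$, the two terms are independent given $\F_{|u|}$. All these pairs together contribute $\lesssim A\eta_i\eta_j$. Pairs with $u=v$ occur only if $i=j$. They contribute $\lesssim e^{-m}\eta_j$, since $\pi_{m,\theta''}\le e^{-m}$. This proves \eqref{e:pair}.

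If $i\le j$, $\theta''\in\D_i(\theta)$ and $\theta'\in\D_j(\theta)$, then $|\theta''-\theta'|\le C2^{-i/2}$. Hence
\[
T_m^2\le2\sum_{\substack{i,j\in J_m\\ i\le j}}\ \sum_{\theta'\in\D_j}\ \sum_{\substack{\theta''\in\D_i\\|\theta''-\theta'|\le C2^{-i/2}}}\Pi_{m,i}(\theta'')\Pi_{m,j}(\theta').
\]
The innermost sum has a bounded number of terms. By \eqref{e:pair} and \eqref{e:eta},
\[
\E T_m^2\lesssim\sum_{j\in J_m}2^{jd/2}\eta_j\Big(e^{-m}+A\sum_{i\in J_m}\eta_i\Big)
\lesssim A\,2^{-m/(2a_1)}\sum_{j:\,2^{j+1}>N}2^{jd/2}\eta_j .
\]
By Minkowski's inequality, $\E R_{N,A}^2\lesssim A$, and $R_{N,A}\to0$ in $L^2$. Since $R_{N,A}$ decreases in $N$, the convergence is also almost sure.
\end{proof}

The last two lemmas serve the converse statements. The first replaces the random function $W_1$ by a single random variable.

\begin{lemma}\label{l:Y}
Suppose that $\theta_0\in\Theta$ and $\Lambda_p(\theta_0)=\infty$. Then there is an integrable, $\F_1$-measurable $Y\ge0$ with $\E[Y(\log^+Y)^p]=\infty$, such that every neighborhood of $\theta_0$ contains a cube $K_0\subset\Theta$ with
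\[
Y\lesssim W_1(\theta),\qquad\theta\in K_0 .
\]
If $g\ge0$ and $g\not\equiv0$, then also $Y\lesssim\sup_xZ_1(\theta,x)$ for $\theta\in K_0$.
\end{lemma}

\begin{proof}
For at least one of the $2^d$ closed orthants $O$, the variable $Y:=\sum_{|u|=1}w_{\theta_0}(u)1_{\{S_u\in O\}}$ has $\E[Y(\log^+Y)^p]=\infty$. After reflecting coordinates, $O=[0,\infty)^d$. Let $K_0:=\theta_0+[\eps,2\eps]^d$ with $\eps$ small. For $\theta\in K_0$, $|u|=1$ and $S_u\in O$, we have $w_{\theta_0}(u)\lesssim e^{-\eps|S_u|}w_\theta(u)$. This gives the first bound.

For the second, choose $\delta>0$ such that $g$ is bounded away from zero on some cube of side $\delta$. Then
\[
Y\lesssim\sum_{z\in\delta\Z^d}e^{-\eps|z|}\sum_{|u|=1}w_\theta(u)1_{\{S_u\in z+[0,\delta]^d\}}\lesssim\sup_xZ_1(\theta,x).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:many}
Let $\beta\ge0$ and $p:=d/2+\beta$. Let $Y\ge0$ be integrable and $\F_1$-measurable, with $\E[Y(\log^+Y)^p]=\infty$. Then for every cube $Q\subset\Theta$,
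\[
\limsup_{n\to\infty}\ \sup_{|u|=n}n^\beta w^Q(u)Y_u=\infty\quad\mbox{a.s.\ on }\SV.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $G(t)$ be the number of $u$ with $|u|\ge1$ and $|u|^\beta w^Q(u)t>1$. We show that
\begin{equation}\label{e:count}
\lim_{\eps\to0}\limsup_{t\to\infty}\P\big(\SV,\ G(t)<\eps t(\log t)^p\big)=0 .
\end{equation}
For $\theta\in Q$ and $y>0$, let $\mathcal L(\theta,y)$ be the set of particles which are the first in their line of descent to satisfy $w_\theta(u)\le e^{-y}$. Then
\begin{equation}\label{e:line}
W(\theta)=\sum_{u\in\mathcal L(\theta,y)}w_\theta(u)W^{(u)}(\theta)\quad\mbox{a.s.}
\end{equation}
Indeed, the left side is at least the right side by Fatou's lemma. Both sides have mean one, by Proposition \ref{p:KS} and \eqref{e:mto}, since $\sigma:=\inf\{n:U_n\ge y\}$ is $\Q_\theta$-a.s.\ finite.

Fix $B>1$. Call $u\in\mathcal L(\theta,y)$ typical for $\theta$ if
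\[
w_\theta(u)\ge e^{-y-B},\qquad|u|\ge y/B,\qquad\zeta_\theta(u)\le B,\qquad W^{(u)}(\theta)\le B.
\]
Let $I(\theta,y)$ be the part of \eqref{e:line} which comes from the other particles. By \eqref{e:mto},
\begin{align*}
\E I(\theta,y)\le{}&\Q_\theta(U_\sigma>y+B)+\Q_\theta(\sigma<y/B)\\
&+\Q_\theta\big(|\xi_\sigma-\sigma\nabla\Phi(\theta)|>B\sqrt\sigma\big)+\E[W(\theta);W(\theta)>B].
\end{align*}
Each term vanishes when $y\to\infty$ and then $B\to\infty$. For the first three, this follows from tightness of the overshoot, from $\sigma/y\to1/\mu(\theta)$, and from Kolmogorov's maximal inequality. As $\E I(\theta,y)\le1$, we get
\begin{equation}\label{e:I}
\lim_{B\to\infty}\limsup_{y\to\infty}\E\int_QI(\theta,y)\,d\theta=0 .
\end{equation}

On $Q$ we have $|\theta-\theta'|\lesssim|\nabla\Phi(\theta)-\nabla\Phi(\theta')|$. So the set of $\theta$ for which a given particle is typical has Lebesgue measure at most $C_By^{-d/2}$. For large $t$, choose $y\sim\log t$ such that $(y/B)^\beta e^{-y-B}t=2$. Every particle which is typical for some $\theta$ is then counted in $G(t)$, and its term in \eqref{e:line} is at most $Be^{-y}$. Integrating \eqref{e:line} over $Q$, we find
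\[
\int_QW(\theta)\,d\theta-\int_QI(\theta,y)\,d\theta\le BC_Be^{-y}y^{-d/2}G(t)\le C_B'\,\frac{G(t)}{t(\log t)^p}.
\]
By Proposition \ref{p:KS} and Fubini's theorem, $\int_QW(\theta)d\theta>0$ a.s.\ on $\SV$. Together with \eqref{e:I}, this proves \eqref{e:count}.

{\bf Step 2.} Fix $A>0$ and put
\[
\Sigma_n:=\sum_{|u|=n}\P\big(n^\beta w^Q(u)Y_u>A\,\big|\F_n\big),\qquad
\Sigma:=\sum_{n\ge1}\Sigma_n=\int G(t/A)\,\P(Y\in dt).
\]
Suppose that the event $E:=\SV\cap\{\Sigma\le M\}$ has positive probability for some $M$. By \eqref{e:count}, there is $\eps>0$ such that $\E[G(t);E]\ge\frac12\P(E)\eps t(\log t)^p$ for all large $t$. Then $\E[\Sigma;E]=\infty$, which is impossible. So $\Sigma=\infty$ a.s.\ on $\SV$.

Each $\Sigma_n$ is finite, by Markov's inequality and \eqref{e:env} with $K=Q$. Hence $\sum_n(1-e^{-\Sigma_n})=\infty$ a.s.\ on $\SV$. Given $\F_n$, the variables $Y_u$, $|u|=n$, are independent. So the conditional probability that $n^\beta w^Q(u)Y_u>A$ for some such $u$ is at least $1-e^{-\Sigma_n}$. Apply the conditional Borel--Cantelli lemma and let $A\to\infty$.
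\end{proof}

\subsection{Proofs of Main Results}
A compact subset of $\Theta$ is covered by finitely many cubes in $\Theta$. So it is enough to prove the convergence statements on the cube $K$ of Section \ref{s:dec}.

\begin{proof}[\bf Proof of Theorem \ref{t:unif}]
{\bf Step 1.} Assume (i). We use Lemma \ref{l:large} with $\beta=0$ and $Q=K$. Since $\widehat L_n\ge0$, \eqref{e:dec} shows that on $\{\tau_A<\infty\}$,
\[
A<\|W_{\tau_A}\|_K\le\|W_1\|_K+\sum_n\|H_n\|_K+R_1+R_{1,A}.
\]
The first three terms on the right are finite and do not depend on $A$, while $\P(R_{1,A}>A/2)\lesssim1/A$. Thus $\P(\tau_A<\infty)\to0$, which means that $\sup_n\|W_n\|_K<\infty$ a.s.

It now follows from Lemma \ref{l:large}(2) that $\sum_nL_n$ converges uniformly on $K$. So does $\sum_nH_n$, by Lemma \ref{l:small}. For $n\ge n_0$ we have $0\le\widehat L_n\le\ell(\kappa n)W_n$ on $K$, and $\sum_n\ell(\kappa n)<\infty$ by $(\M_1)$. This proves (ii), which implies (iii) and (iv).

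By continuity and Proposition \ref{p:KS}, every point of $\Theta$ is interior to a cube $Q$ with $\P(\min_QW>0)>0$. Since $W(\theta)\ge w_\theta(u)W^{(u)}(\theta)$, we have $\P(\min_QW>0|\F_n)\ge\P(\min_QW>0)$ whenever generation $n$ is not empty. By L\'evy's zero--one law, $\min_QW>0$ a.s.\ on $\SV$. Countably many such cubes cover $\Theta$, so $W$ is positive everywhere, a.s.\ on $\SV$.

{\bf Step 2.} Suppose that $\Lambda_{d/2}(\theta_0)=\infty$, and take $Y$ and $K_0$ from Lemma \ref{l:Y}. For a cube $Q\subset K_0$ and $|u|=n$, we have $w^Q(u)Y_u\lesssim\|W_{n+1}\|_Q$. Lemma \ref{l:many} with $\beta=0$ gives
\begin{equation}\label{e:unb}
\limsup_{n\to\infty}\|W_n\|_Q=\infty\quad\mbox{a.s.\ on }\SV .
\end{equation}
This holds simultaneously for all $Q$ with rational vertices. So, a.s.\ on $\SV$, each of the relatively open sets $\{\theta\in K_0:\sup_nW_n(\theta)>A\}$ is dense in $K_0$. By Baire's theorem their intersection is a dense $G_\delta$, and (iii) fails.

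By Lemma \ref{l:small}, there is $B$ such that $\E[W(\theta)\wedge B]\ge1/2$ for all $\theta\in K_0$. The sum $\sum_{|u|=n}w_\theta(u)(W^{(u)}(\theta)\wedge B)$ is at most $W(\theta)$ and at most $BW_n(\theta)$. Its conditional mean given $\F_n$ is at least $W_n(\theta)/2$. Therefore
\[
\P\big(W(\theta)\ge W_n(\theta)/4\,\big|\F_n\big)\ge\frac1{4B}.
\]
Let $W^\sharp$ be the supremum of $W$ over the rational points of $Q$. Since $W_n$ is continuous, $\P(W^\sharp>A/4|\F_n)\ge1/(4B)$ on $\{\|W_n\|_Q>A\}$. By \eqref{e:unb} and L\'evy's zero--one law, $W^\sharp=\infty$ a.s.\ on $\SV$. Any modification of $W$ agrees with $W$ a.s.\ at all rational points, so it is unbounded on $Q$, a.s.\ on $\SV$. In particular (iv) fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:Ck}]
(1) By Theorem \ref{t:unif}, $A_*:=\sup_n\|W_n\|_{K'}$ is a.s.\ finite. Take $Q=K'$, so that $\widetilde w_\theta\le2d\,\overline w_\theta$. For $|\alpha|\le k$ and $\theta\in K$, \eqref{e:der} gives
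\[
|\partial^\alpha L_n(\theta)|\lesssim n^{k/2}\sum_{|u|=n}\overline w_\theta(u)X_u\chi_u .
\]
By Lemma \ref{l:large}(2) with $\beta=k/2$, the series $\sum_nL_n$ converges a.s.\ in $C^k(K)$. The same is true of $\sum_nH_n$, by Lemma \ref{l:small}.

It remains to treat the compensator. Put $\rho(dy):=\E[X;\log X\in dy]$ and
\[
F_{n,y}(\theta):=\sum_{|u|=n}w_\theta(u)1_{\{w^*(u)e^y>n^{-a}\}}.
\]
By Leibniz's rule, \eqref{e:n0} and the bound $\|W_1\|_{(k)}\lesssim X$, we have for $n\ge n_0$
\begin{equation}\label{e:comp}
|\partial^\alpha\widehat L_n(\theta)|\lesssim\int_{(\kappa n,\infty)}\max_{|\gamma|\le k}|\partial^\gamma F_{n,y}(\theta)|\,\rho(dy).
\end{equation}
The function $z\mapsto\sup_{\theta'\in K'}(\theta'\cdot z-n\Phi(\theta'))$ is Lipschitz, uniformly in $n$, and equals $-n\mu(\theta)$ at $z=n\nabla\Phi(\theta)$. Hence
\[
|\log w^*(u)+n\mu(\theta)|\lesssim\sqrt n\,\zeta_\theta(u).
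\]
If $y\le n\mu(\theta)$, every particle counted in $F_{n,y}$ therefore satisfies $|y-n\mu(\theta)|\lesssim\sqrt n\,(1+\zeta_\theta(u))$. If $y>n\mu(\theta)$, the same is true of every particle counted in $W_n-F_{n,y}$. In both cases \eqref{e:der} gives, for some $c>0$,
\[
|\partial^\gamma F_{n,y}(\theta)|\lesssim\|W_n\|_{(k)}+A_*n^{k/2}e^{-c|y-n\mu(\theta)|/\sqrt n}.
\]
As $\mu$ is bounded away from zero on $K$, the sum of the last term over $n<y/\kappa$ is $\lesssim A_*y^{(k+1)/2}$. So \eqref{e:comp} yields, for $M>N\ge n_0$,
\[
\Big\|\sum_{n=N}^{M-1}\widehat L_n\Big\|_{(k)}\lesssim\sum_{n=N}^{M-1}\ell(\kappa n)\|W_n\|_{(k)}+A_*\int_{(\kappa N,\infty)}y^{(k+1)/2}\rho(dy).
\]
The integral tends to $0$ as $N\to\infty$, since $k+1\le k+d$. We have shown that
\[
\|W_M-W_N\|_{(k)}\le\delta_N\Big(1+\max_{N\le n<M}\|W_n\|_{(k)}\Big),\qquad M>N\ge n_0,
\]
where $\delta_N\to0$ a.s. Choosing $N$ with $\delta_N\le1/2$, we see that $(W_n)$ is bounded in $C^k(K)$. The same inequality then shows that it is a Cauchy sequence.

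(2) Take $Y$ and $K_0$ from Lemma \ref{l:Y}. Let $K=K_0$, and let $Q$ be a cube in the interior of $K$. By Lemma \ref{l:many} with $\beta=k/2$,
\begin{equation}\label{e:bump}
\limsup_{n\to\infty}\ \sup_{|u|=n}n^{k/2}\|\Xi_u\|_Q=\infty\quad\mbox{a.s.\ on }\SV.
\end{equation}

{\bf Step 1.} We show that these jumps have large derivatives. For $|u|=n$, let $\Xi_u^\circ(\theta)$ be the sum of $w_\theta(v)$ over the children $v$ of $u$ with $|S_v-S_u|\le\sqrt n$. Applying \eqref{e:der} both to $u$ and to the first generation after $u$, we get
\[
\|\Xi_u-\Xi_u^\circ\|_{(k)}\lesssim n^{k/2}e^{-h\sqrt n/2}w^*(u)X_u .
\]
By \eqref{e:env}, it follows that $n^{k/2}\sum_{|u|=n}\|\Xi_u-\Xi_u^\circ\|_{(k)}\to0$ a.s.

Fix $\theta\in Q$. Choose $z\in\{e_1,-e_1\}$ with $z\cdot(S_u-n\nabla\Phi(\theta))\le0$, and put $f(t):=\Xi^\circ_u(\theta+tz/\sqrt n)$. Apply Taylor's formula to each term of $f$, and recall that $\nabla^2\Phi$ is uniformly positive definite. This gives $f(t)\le f(0)e^{Ct-ct^2}$ for $t\ge0$, as long as the argument stays in $K$. So there is a constant $t_0$ such that, for large $n$, we have $f(it_0)\le2^{-k-1}f(0)$ for $1\le i\le k$. The $k$-th difference of $f$ at $0$ with step $t_0$ then has modulus at least $f(0)/2$. Hence $|f^{(k)}|\ge f(0)/(2t_0^k)$ somewhere in $[0,kt_0]$. This shows that $n^{k/2}\|\Xi_u^\circ\|_Q\lesssim\|\Xi_u^\circ\|_{(k)}$. By \eqref{e:bump},
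\begin{equation}\label{e:bump2}
\limsup_{n\to\infty}\ \sup_{|u|=n}\|\Xi_u\|_{(k)}=\infty\quad\mbox{a.s.\ on }\SV.
\end{equation}

{\bf Step 2.} We rule out cancellation within a generation. Given $\F_n$, let $(\Xi_u')_{|u|=n}$ be an independent copy of $(\Xi_u)_{|u|=n}$. Fix $A\ge1$. By \eqref{e:Xi} and \eqref{e:n0}, for all large $n$ we have $\P(\|\Xi_u'\|_{(k)}\le A|\F_n)\ge1/2$ for every $u$ with $|u|=n$. For such $n$,
\begin{align*}
\P\Big(\sup_{|u|=n}\|\Xi_u\|_{(k)}>3A\Big|\F_n\Big)
&\le2\,\P\Big(\sup_{|u|=n}\|\Xi_u-\Xi'_u\|_{(k)}>2A\Big|\F_n\Big)\\
&\le4\,\P\Big(\Big\|\sum_{|u|=n}(\Xi_u-\Xi'_u)\Big\|_{(k)}>2A\Big|\F_n\Big)\\
&\le8\,\P\big(\|W_{n+1}\|_{(k)}>A\,\big|\F_n\big).
\end{align*}
For the first inequality, consider the first $u$ in a fixed enumeration for which $\|\Xi_u\|_{(k)}>3A$. The second is L\'evy's inequality $\P(\sup_i\|V_i\|>t)\le2\P(\|\sum_iV_i\|>t)$ for independent symmetric vectors \cite[Proposition 2.3]{LT}. By \eqref{e:bump2} and two applications of the conditional Borel--Cantelli lemma, $\|W_n\|_{(k)}>A$ infinitely often, a.s.\ on $\SV$.
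\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:llt}]
By \eqref{e:mto} and Theorem \ref{t:app}(1), $n^{d/2}|\E Z_n(\theta,x)|\lesssim1$.

(1) We may assume that $g$ is Lipschitz. Indeed, for every $\eps>0$ we have $|g-g_\eps|\le\eps g_0$, where $g_\eps$ and $g_0$ are Lipschitz with compact support and $g_0$ does not depend on $\eps$. By Theorem \ref{t:unif}, $A_*:=\sup_n\|W_n\|_{K'}<\infty$ a.s. Put $r:=\lceil n^{1/4}\rceil$. By the same theorem, it is enough to show that
\[
D_n(\theta,x):=n^{d/2}\big(Z_n(\theta,x)-W_r(\theta)\E Z_n(\theta,x)\big)
\]
tends to $0$ uniformly.

{\bf Step 1.} We reduce the problem to polynomially many martingales. By \eqref{e:der},
\begin{equation}\label{e:first}
\sum_{|u|=n}w_\theta(u)|S_u|\lesssim nA_*,\qquad\theta\in K.
\end{equation}
Since also $\Q_\theta|\xi_n|\lesssim n$, we have $D_n\to0$ uniformly over $|x|>n^{d+1}$. Again by \eqref{e:der}, $D_n$ is Lipschitz in $(\theta,x)$ with constant $\lesssim A_*n^{(d+1)/2}$. So it suffices to consider $(\theta,x)$ in a deterministic grid $\mathcal G_n$ of mesh $n^{-d-1}$ in $K\times\{|x|\le n^{d+1}\}$. The size of $\mathcal G_n$ is polynomial in $n$.

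For fixed $n,\theta,x$ and $0\le l\le n$, put $q_l(y):=n^{d/2}\Q_\theta g(y+\xi_{n-l}-x)$ and
\[
P_l:=n^{d/2}\E[Z_n(\theta,x)|\F_l]=\sum_{|u|=l}w_\theta(u)q_l(S_u).
\]
By Theorem \ref{t:app}(2) and \eqref{e:first}, $P_r-W_r(\theta)q_0(0)\to0$ uniformly in $\theta$ and $x$. It remains to estimate
\[
P_n-P_r=\sum_{r\le|u|<n}\big(\Gamma_u-\E[\Gamma_u|\F_{|u|}]\big),
\]
where $\Gamma_u$ is the sum of $w_\theta(v)q_{|v|}(S_v)$ over the children $v$ of $u$. By Theorem \ref{t:app}(1), for $|u|=l$,
\begin{equation}\label{e:Gamma}
|\Gamma_u|\lesssim\Big(\frac n{n-l}\Big)^{d/2}w_\theta(u)X_u\lesssim l^{d/2}w_\theta(u)X_u .
\end{equation}

{\bf Step 2.} We remove the biggest jumps. Fix $\eps\in(0,1]$ and let $E_u:=\{|u|^{d/2}w^*(u)X_u\le\eps\}$. By Lemma \ref{l:large}(1) with $\beta=d/2$, $E_u$ holds for all $|u|\ge r$ once $n$ is large. By \eqref{e:n0} and \eqref{e:Gamma}, for large $n$,
\begin{align*}
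\sum_{r\le|u|<n}\E\big[|\Gamma_u|1_{E_u^c}\big|\F_{|u|}\big]
&\lesssim A_*\sum_{l=r}^{n-1}\Big(\frac n{n-l}\Big)^{d/2}\ell(\kappa l)\\
&\lesssim A_*\Big(\sum_{l\ge r}\ell(\kappa l)+n^d\ell(\kappa n/2)\Big).
\end{align*}
Here we used $\sum_{i=1}^n(n/i)^{d/2}\lesssim n^d$. The right side tends to $0$ by \eqref{e:ell}. So, up to a uniformly vanishing error, $P_n-P_r$ equals
\[
M_n(\theta,x):=\sum_{r\le|u|<n}\Delta_u,\qquad\Delta_u:=\Gamma_u1_{E_u}-\E[\Gamma_u1_{E_u}|\F_{|u|}].
\]
We have $|\Delta_u|\le C_0\eps$ for a constant $C_0$. The conditional variances of the $\Delta_u$ add up to at most a constant times
\[
V_r(\theta):=\sum_{|u|\ge r}|u|^dw_\theta(u)^2\,\E\big[X_u^21_{\{|u|^{d/2}w^*(u)X_u\le1\}}\big|\F_{|u|}\big].
\]

{\bf Step 3.} We show that, almost surely,
\begin{equation}\label{e:V}
\|V_r\|_K\le r^{-1/10}\quad\mbox{for all large }r.
\end{equation}
By \eqref{e:n0}, the part of $V_r$ with $X_u\le e^{\kappa|u|}$ is $\lesssim A_*\sum_{l\ge r}l^de^{-\kappa l}$ for $r\ge n_0$. For the rest, use the notation from the proof of Lemma \ref{l:large}, with $\beta=d/2$ and $Q=K$. By \eqref{e:grid}, on $\{\tau_A=\infty\}$ the contribution of $\B_j$ is $\lesssim\max_{\theta'\in\D_j}V^j(\theta')$, where
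\[
V^j(\theta'):=\sum_{u\in\B_j,\,|u|<\tau_A}\ \sum_{m\ge0}e^{-m}\,\E[\pi_{m,\theta'}(u)|\F_{|u|}].
\]
Let $v_l$ be the part of $V^j(\theta')$ coming from generation $l$. It is $\F_l$-measurable. By \eqref{e:pot} and \eqref{e:eta},
\[
\E[V^j(\theta')^2]\le2\,\E\sum_lv_l\,\E\Big[\sum_{l'\ge l}v_{l'}\Big|\F_l\Big]\lesssim A\eta_j^2\lesssim A2^{-jd}.
\]
Hence $\P(\max_{\D_j}V^j>2^{-j/8})\lesssim A2^{j/4-jd/2}$, which is summable. This proves \eqref{e:V} on $\{\tau_A=\infty\}$, and we let $A\to\infty$.

{\bf Step 4.} If $\Delta$ is centered and $|\Delta|\le b$, then $\E e^{\pm t\Delta/b}\le\exp(e^t\,\E\Delta^2/b^2)$ for $t\ge0$. Apply this conditionally to the $\Delta_u$, one generation after another, with $b=C_0\eps$ and $e^t=r^{1/10}$. The resulting exponential supermartingales give, for $\lambda>0$,
\[
\P\big(|M_n(\theta,x)|>\lambda C_0\eps,\ V_r(\theta)\le r^{-1/10}\big)\le C_\eps r^{-\lambda/10}\le C_\eps n^{-\lambda/40}.
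\]
Choose $\lambda$, independently of $\eps$, such that $\sum_nn^{-\lambda/40}\#\mathcal G_n<\infty$. By \eqref{e:V} and the Borel--Cantelli lemma, $\limsup_n\max_{\mathcal G_n}|D_n|\le\lambda C_0\eps$ a.s. Letting $\eps\to0$ proves \eqref{e:llt}.

(2) Take $Y$ and $K_0\subset K$ from Lemma \ref{l:Y}. For $|u|=n$, the children of $u$ alone give
\[
w^{K_0}(u)Y_u\lesssim\sup_{\theta\in K}\sup_xZ_{n+1}(\theta,x).
\]
So the first assertion follows from Lemma \ref{l:many} with $\beta=d/2$.

For each fixed $n$, $Z_n$ is bounded on $K\times\R^d$, and $\inf_{\theta\in K}\sup_x\E Z_n(\theta,x)>0$. Hence, on the event that the convergence in \eqref{e:llt} takes place, $W$ is bounded on $K$. On that event $n^{d/2}Z_n$ is then bounded uniformly in $n$. This proves the second assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:mean}]
Under (i), Lemma \ref{l:small} and \eqref{e:ell} give $\sum_n\E\|W_{n+1}-W_n\|_K<\infty$, which proves (ii). Since $\|W_n\|_K$ is integrable, (ii) implies (iii).

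Suppose that (i) fails, and take $Y$ and $Q=K_0$ from Lemma \ref{l:Y} with $p=1+d/2$. As $W_n$ is continuous and $W_n(\theta)=\E[W(\theta)|\F_n]$, we have $\E\|W_n\|_Q\le\E\sup_QW$. It is therefore enough to show that $\sup_n\E\|W_n\|_Q=\infty$.

Fix $b>\max_Q\mu$. Call $u$ marked if $w^Q(u)\ge e^{-b|u|}$ and $Y_u>e^{2b|u|}$. By \eqref{e:env} and Markov's inequality, the expected number of marked particles in generation $n$ is $\lesssim n^{d/2}e^{-bn}$. Let $T$ be the first generation $n\ge N$ which contains a marked particle, where $N$ is so large that $\P(\SV,T=\infty)>0$. Then $T+1$ is a stopping time and $\|W_n\|_Q$ is a submartingale, so
\[
\E[\|W_{T+1}\|_Q;T<\infty]\le\sup_n\E\|W_n\|_Q .
\]

Fix an enumeration of each generation. If $u$ is the first marked particle of generation $T$, then $w^Q(u)Y_u\lesssim\|W_{T+1}\|_Q$. For $|u|=n\ge N$, consider the event that $T\ge n$ and no particle preceding $u$ in generation $n$ is marked. This event is independent of $Y_u$ given $\F_n$, and it contains $\{T=\infty\}$. Therefore
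\begin{equation}\label{e:mean}
\sum_{n\ge N}\E[Y;Y>e^{2bn}]\ \E\Big[\sum_{|u|=n}w^Q(u)1_{\{w^Q(u)\ge e^{-bn}\}};\,T=\infty\Big]\lesssim\sup_n\E\|W_n\|_Q .
\end{equation}

Let $\theta_u$ maximize $w_\theta(u)$ over $Q$. By uniform concavity of $-\Phi$, we have $w_\theta(u)\le w^Q(u)e^{-cn|\theta-\theta_u|^2}$ on $Q$. Hence
\[
\int_Q\sum_{|u|=n}w_\theta(u)1_{\{w_\theta(u)\ge e^{-bn}\}}\,d\theta\lesssim n^{-d/2}\sum_{|u|=n}w^Q(u)1_{\{w^Q(u)\ge e^{-bn}\}} .
\]
The left side converges in $L^1$ to $\int_QW(\theta)d\theta$, by Proposition \ref{p:KS} and because $\Q_\theta(U_n>bn)\to0$. This limit is positive on $\SV$. So, for large $n$, the second expectation in \eqref{e:mean} is at least a positive constant times $n^{d/2}$. Finally, $\sum_nn^{d/2}\E[Y;Y>e^{2bn}]=\infty$ by the choice of $Y$. Thus (iii) fails.
\end{proof}

\section{Appendix}

The following estimate was needed for Theorem \ref{t:llt}. Its proof is the usual Fourier argument for local limit theorems, as in Stone \cite{St}. We give it because we need uniformity in $\theta$ without any lattice or non-lattice assumption. Put $\|g\|_*:=\sum_{z\in\Z^d}\sup_{z+[0,1]^d}|g|$.

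\begin{thm}\label{t:app}
Let $K\subset\Theta$ be compact. The following hold uniformly in $\theta\in K$ and $x\in\R^d$.
\begin{itemize}
\item[(1)] For Borel $g$ and $n\ge0$, we have $\Q_\theta|g(\xi_n-x)|\le C\|g\|_*(n+1)^{-d/2}$, where $C$ does not depend on $g$.
\item[(2)] Let $g$ be continuous with compact support and let $\eps>0$. There is $C_\eps$ such that, for $1\le r\le n/2$ and all $y$ in the support of $\xi_r$,
\[
n^{d/2}\big|\Q_\theta g(y+\xi_{n-r}-x)-\Q_\theta g(\xi_n-x)\big|\le\eps+C_\eps\frac{|y|+r}{\sqrt n}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Let $\varphi_\theta$ be the characteristic function of $\xi_1$. Let $\mathcal H$ be the set of $t$ for which $e^{it\cdot z}$ is constant on the support of $\xi_1$. This is a closed subgroup of $\R^d$, and it does not depend on $\theta$. By Assumption \ref{a2} it contains no line, so it is discrete. Let $\delta(t)$ be the distance from $t$ to $\mathcal H$. The function $|\varphi_\theta(t)|$ is jointly continuous, $\mathcal H$-periodic, and smaller than one off $\mathcal H$. Near $0$ it is at most $e^{-c|t|^2}$. So for each $R$ there is $c_R>0$ such that
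\begin{equation}\label{e:cf}
|\varphi_\theta(t)|\le e^{-c_R\delta(t)^2},\qquad|t|\le R,\ \theta\in K.
\end{equation}

(1) Take a continuous integrable function $f\ge1_{[0,1]^d}$ whose Fourier transform has compact support. Fourier inversion and \eqref{e:cf} give $\Q_\theta f(\xi_n-x)\lesssim(n+1)^{-d/2}$. Now sum over unit cubes.

(2) Let $\psi$ be a Schwartz function of integral one whose Fourier transform has compact support, and put $\psi_\lambda:=\lambda^d\psi(\lambda\,\cdot)$. The translates of $g$ are bounded in $\|\cdot\|_*$ and depend continuously on the translation. Hence $\|g-g*\psi_\lambda\|_*\to0$ as $\lambda\to\infty$. By (1), at the cost of the term $\eps$, we may replace $g$ by a function whose Fourier transform is bounded and vanishes for $|t|>R$, for some $R$. The difference of the two expectations is then at most a constant times
\[
\int_{|t|\le R}|\varphi_\theta(t)|^{n-r}\,\big|e^{it\cdot y}-\varphi_\theta(t)^r\big|\,dt .
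\]
The second factor vanishes on $\mathcal H$, since $y$ lies in the support of $\xi_r$. It is therefore $\lesssim(|y|+r)\delta(t)$. By \eqref{e:cf}, the integral is at most $C_R(|y|+r)n^{-(d+1)/2}$.
\end{proof}

\end{document}
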